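\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\stHom}{\underline{Hom}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{{\sf F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Hu--Yin formulae for rigidity degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Yin determined the rigidity degree of every indecomposable module over a
representation-finite self-injective algebra. We give a short proof of their formulae in all
types, which can be checked by hand. The infinite families come mostly from one statement about
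lattice points in a strip. The remaining cases come from counting turns around the stable
Auslander--Reiten quiver, which also yields a single closed formula in type $E$.
\end{abstract}

\section{Introduction}

The rigidity degree $\rd(X)$ of a module $X$ is the number of consecutive groups
$\Ext^1(X,X),\Ext^2(X,X),\dots$ that vanish before the first non-zero one. Its interest comes from
a theorem of M\"uller \cite{Mu}: the endomorphism algebra of a generator-cogenerator $X$ has
dominant dimension $\rd(X)+2$. Rigidity degrees therefore govern the rigidity dimension of Chen,
Fang, Kerner, Koenig and Yamagata \cite{CFKKY}, which is the supremum of these dominant dimensions
over those endomorphism algebras that have finite global dimension.

For indecomposable modules over representation-finite self-injective algebras, Hu and Yin
\cite[Theorems 4.1, 5.1, 6.1]{HY} expressed all rigidity degrees through the Euclidean algorithm.
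Their formulae have since been used to compute rigidity dimensions in \cite{HY2,BHH}. Their proof,
the only one we know, expands integers in terms of weighted Fibonacci numbers, estimates remainders
from these expansions, and then locates the vertices at which the rigidity degree jumps. The branch
vertices of type $D$ need a further analysis. In type $E$ they describe a search through the
coefficients of the expansions, formulated for $E_6$ as a computer algorithm, and record its output.

We prove all three theorems without expansions, jumps or machine computation. Two observations
replace them. Let the stable Auslander--Reiten quiver be $\Z\Delta/\langle\tau^n\phi\rangle$, and
let $h$ be the Coxeter number of $\Delta$.
\begin{itemize}
\item In type $A$ and along the long arm in type $D$, self-extensions correspond to the points of a
plane lattice in a half-open strip. The Euclidean algorithm supplies a basis of the lattice in which
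the first such point is visible at once (Proposition \ref{prop-strip}).
\item The $k$-th power of $\tau^n\phi$ can contribute to $\Ext^r(X,X)$ only for
$r=\lceil 2kn/h\rceil$ (Proposition \ref{prop-hit}). So one should look for the least $k$ and not
for the least $r$. At the branch vertices of type $D$ this is a parity question. In type $E$ it asks
for the first multiple of a residue modulo $12$, $9$ or $15$ that lies in a given set.
\end{itemize}

The reduction to $\Z\Delta$ is the standard one, also used in \cite{HY}, and the criteria for
non-vanishing that we rederive in type $A$ and on the long arm of type $D$ are equivalent to
\cite[Propositions 4.3, 4.6 and Lemma 5.2]{HY}. Proposition \ref{prop-strip} is a half-open variant
of Lagrange's theorem on best approximations, and its proof adapts the classical one
\cite[Chapter 7]{NZM}; see also Slater \cite{Sl} on return times of rotations. We obtain the
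dimensions of Hom-spaces from the inverse quantum Cartan matrix, a connection due to Hernandez and
Leclerc \cite{HL} and Fujita \cite[Proposition 3.8]{Fu}. Cramer's rule is applied to such matrices
in \cite{Su}, for example, and the dimensions are tabulated in \cite{KST}. None of these results is
assumed below. Our only inputs are the basic facts (F1)--(F3) of Section \ref{sec-pre} and
Serre duality.

\medskip
Section \ref{sec-pre} expresses self-extensions through Coxeter polynomials, and Section
\ref{sec-euclid} solves the lattice problem. Types $A$, $D$ and $E$ occupy Sections
\ref{sec-A}, \ref{sec-D} and \ref{sec-E}, where the results of Hu and Yin appear as Theorems
\ref{theo-A}, \ref{theo-D} and \ref{theo-E}.

\section{Preliminaries}\label{sec-pre}

Let $\Lambda$ be a connected, non-semisimple, representation-finite self-injective algebra over an
algebraically closed field $K$. Let $X$ be an indecomposable non-projective $\Lambda$-module, so that
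$$\rd(X)=\inf\{r\geq 1\mid \Ext^r_\Lambda(X,X)\neq 0\}-1 .$$
We write $[a]_b\in\{0,\dots,b-1\}$ for the remainder of $a$ modulo $b$. We use a variable $z$, and put
$q=z^2$ and $(a)_q=1+q+\dots+q^{a-1}$.

Let $\Delta$ be a Dynkin diagram with Coxeter number $h$. Colour its vertices by $0$ and $1$ so
that neighbours have different colours. The vertices of $\Z\Delta$ are the pairs $(p,i)$ with $p$
congruent modulo $2$ to the colour of $i$. We call $p$ the \emph{degree} and $i$ the \emph{row}.
There is an arrow $(p,i)\to(p+1,j)$ whenever $i$ and $j$ are neighbours, and $\tau(p,i)=(p-2,i)$.
The following facts are standard.

\begin{itemize}
\item[(F1)] (\cite{Ha}, \cite[\S2.2]{Am}.) The mesh category $K(\Z\Delta)$ is equivalent to the
category of indecomposable objects of $D^b(K\Delta)$. The suspension acts by
$\Sigma(p,i)=(p+h,\nu i)$. Here $\nu$ is the reflection of $\Delta$ for $A_a$, for $D_a$ with $a$
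odd and for $E_6$, and is the identity otherwise. The Serre functor is $\tau\Sigma$.

\item[(F2)] (\cite{Ri,BLR,As}.) The stable Auslander--Reiten quiver of $\Lambda$ is
$\Z\Delta/\langle\tau^n\phi\rangle$, where $n=u(h-1)$ and $\phi(p,i)=(p,\phi i)$ for an automorphism
$\phi$ of $\Delta$ of order $s$. The \emph{type} $(\Delta,u,s)$ is one of
$$(A_a,\tfrac{b}{a},1),\ (A_{2a+1},b,2),\ (D_a,b,1),\ (D_{3a},\tfrac{b}{3},1),\ (D_a,b,2),\
(D_4,b,3),\ (E_a,b,1),\ (E_6,b,2),$$
where $a,b$ are positive integers and diagrams of type $D$ have at least four vertices.

\item[(F3)] (\cite{Ri}, \cite[\S5.1]{Am}.) The projection onto this quiver extends to a $K$-linear
functor $\pi$ from $K(\Z\Delta)$ to the stable category of $\Lambda$ which induces bijections
$$\bigoplus_{k\in\Z}\Hom\big(v,(\tau^n\phi)^kw\big)\longrightarrow\stHom_\Lambda(\pi v,\pi w).$$
This does not require $\Lambda$ to be standard.
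\end{itemize}

From now on $X=\pi v$, where $v$ lies in row $t$. For vertices $i,j$ of $\Delta$ put
$$H_{ij}=\sum_p\dim\Hom\big((p_0,i),(p_0+p,j)\big)\,z^p ,$$
which does not depend on the vertex $(p_0,i)$ chosen in row $i$. Non-zero morphisms do not lower the
degree, and $\tau\Sigma$ raises it by $h-2$. By Serre duality, $H_{ij}$ is therefore a polynomial of
degree at most $h-2$.

\begin{Lem}\label{lem-ext}
For $r\geq 1$, we have $\Ext^r_\Lambda(X,X)\neq0$ if and only if, for some $k\in\Z$, the monomial
$z^{rh-2kn}$ occurs in $H_{t,\,\phi^k\nu^rt}$.
\end{Lem}

\begin{proof}
We first recall why $\pi\Sigma=\Omega^{-1}\pi$ on vertices. Let $w$ be a vertex and take
$0\neq f:w\to\tau\Sigma w$. By Serre duality in the stable category, some
$g:\pi\tau\Sigma w\to\tau\Omega^{-1}\pi w$ satisfies $g\,\pi(f)\neq0$. By (F3), $g$ is a sum of
images of maps $g':\tau\Sigma w\to w'$ with $\pi w'=\tau\Omega^{-1}\pi w$. One of them has
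$g'f\neq0$, and the degree bound forces $w'=\tau\Sigma w$. Hence $\pi\Sigma w=\Omega^{-1}\pi w$.

Now (F3) gives $\Ext^r_\Lambda(X,X)\cong\bigoplus_k\Hom(v,(\tau^n\phi)^k\Sigma^rv)$. The vertex
$(\tau^n\phi)^k\Sigma^rv$ lies in row $\phi^k\nu^rt$, and its degree exceeds that of $v$ by $rh-2kn$.
\end{proof}

For a forest $\Gamma$ with adjacency matrix $A_\Gamma$, let $P_\Gamma=\det((1+z^2)I-zA_\Gamma)$ be
its Coxeter polynomial. It is multiplicative on disjoint unions, and
$P_\Gamma=(1+q)P_{\Gamma\setminus a}-qP_{\Gamma\setminus\{a,b\}}$ if $a$ is a leaf with neighbour $b$.
This recursion gives the familiar values
\begin{gather*}
P_{A_{a-1}}=(a)_q,\qquad P_{D_{a+1}}=(1+q)(1+q^a),\qquad P_{E_6}=(3)_q(1-q^2+q^4),\\
P_{E_7}=(1+q)(1-q^3+q^6),\qquad P_{E_8}=1+q-q^3-q^4-q^5+q^7+q^8,
\end{gather*}
where $A_0=\emptyset$, $D_2=A_1\sqcup A_1$ and $D_3=A_3$.

\begin{Lem}\label{lem-cramer}
Let $\gamma$ be the path from $i$ to $j$ in $\Delta$, and let $d$ be its length. Then
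$$H_{ij}\equiv z^d\,P_{\Delta\setminus\gamma}/P_\Delta\pmod{z^h}.$$
Since $\deg H_{ij}<h$, this congruence determines $H_{ij}$.
\end{Lem}

\begin{proof}
Fix a vertex $w_0$, and apply $\Hom(w_0,-)$ to the Auslander--Reiten triangle
$\tau w\to E\to w\to\Sigma\tau w$. We obtain a short exact sequence unless $w$ is $w_0$ or
$\Sigma w_0$. For $w=w_0$ the three dimensions are $0,0,1$, and $\Sigma w_0$ lies $h$ degrees above
$w_0$. Thus $(H_{ij})\,B\equiv I\pmod{z^h}$ for $B=(1+z^2)I-zA_\Delta$.

Invert $B$ by Cramer's rule. Each non-zero term of the $(i,j)$-cofactor consists of a path from $i$
to $j$ and a permutation of the remaining vertices. In a tree the only such path is $\gamma$, so the
cofactor is $(-1)^d(-z)^dP_{\Delta\setminus\gamma}$.
\end{proof}

\begin{Def}
For $k\geq1$ put $r_k=\lceil 2kn/h\rceil$. We call $k$ a {\bf hit} if $z^{r_kh-2kn}$ occurs in
$H_{t,\,\phi^k\nu^{r_k}t}$. The least hit is denoted by $\kappa$.
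\end{Def}

Hits exist: $k=6h$ is one, because $H_{tt}$ has constant term $1$.

\begin{Prop}\label{prop-hit}
$\rd(X)=\lceil 2\kappa n/h\rceil-1$.
\end{Prop}

\begin{proof}
In Lemma \ref{lem-ext} we must have $0\leq rh-2kn<h$. This means $r=\lceil 2kn/h\rceil$, which is
positive exactly when $k\geq 1$. So the positive degrees of the self-extensions of $X$ are the
numbers $r_k$ with $k$ a hit, and $r_k$ is non-decreasing in $k$.
\end{proof}

\section{The Euclidean algorithm and lattice points}\label{sec-euclid}

Given positive integers $M$ and $N$, put $s_{-1}=M$ and $s_0=N$, and run the Euclidean algorithm:
$$s_{l-1}=k_ls_l+s_{l+1}\quad(0\leq l\leq e),\qquad s_0>s_1>\dots>s_e>s_{e+1}=0 .$$
In the terminology of \cite{HY}, ${\bf k}=(k_1,\dots,k_e)$ is the \emph{weight sequence} of $(M,N)$,
so $e=|{\bf k}|$. The \emph{weighted Fibonacci sequence} is
$$\F_{-1}=0,\qquad \F_0=1,\qquad \F_l=k_l\F_{l-1}+\F_{l-2}\quad(1\leq l\leq e).$$

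Consider the lattice $L(M,N)=\{(r,x)\in\Z^2\mid x\equiv rM \pmod N\}$. Fix positive integers $c$ and
$t\leq M$. By \emph{the strip} we mean the set of points of $L(M,N)$ with $-t\leq x<t$. Put
$$\wt(r,x)=\begin{cases}cr,&x\geq0,\\ cr+1,&x<0.\end{cases}$$

\begin{Prop}\label{prop-strip}
The least positive value of $\wt$ on the strip is $f_c(M,N,t)+1$, where
$$f_c(M,N,t)=\left\{\begin{array}{lll}
c\F_l-1, & s_{l+1}<t<s_l,\ \text{and $l$ is even or $l=e$;} & {\rm(a)}\\[2pt]
c\F_l, & s_{l+1}\leq t\leq s_l,\ \text{and $l$ is odd with $-1\leq l<e$;} & {\rm(b)}\\[2pt]
c(\F_e-\F_{e-1}), & t=s_e,\ \text{and $e$ is odd.} & {\rm(c)}
\end{array}\right.$$
\end{Prop}

\begin{proof}
Put $v_l=(\F_l,(-1)^ls_{l+1})$ for $-1\leq l\leq e$. The vectors $v_{-1}=(0,-N)$ and $v_0=(1,s_1)$
form a basis of $L(M,N)$, and $v_l=k_lv_{l-1}+v_{l-2}$. Hence $v_{l-1},v_l$ is a basis for every
$0\leq l\leq e$.

In cases (a) and (b), $v_l$ lies in the strip, and $\wt(v_l)$ is $c\F_l$ and $c\F_l+1$ respectively.
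We show that this value is minimal. For $l=-1$ it equals $1$, so assume $l\geq0$. Let
$(r,x)=av_{l-1}+bv_l$ be a point of the strip with $\wt(r,x)>0$. Then $r\geq0$ and $(a,b)\neq(0,0)$.

Suppose that $a\neq0$ and $ab\leq0$. Then $t\geq|x|=|a|s_l+|b|s_{l+1}$. This is impossible in case
(a). In case (b) we have $s_{l+1}>0$, so it forces $s_l=t$ and $(r,x)=\pm v_{l-1}=\pm(\F_{l-1},t)$.
But $v_{l-1}$ is outside the strip, and $-v_{l-1}$ has $r<0$.

Therefore $a=0$ or $ab>0$, and $r\geq0$ yields $a\geq0$ and $b\geq1$. So
$r=a\F_{l-1}+b\F_l\geq\F_l$, which settles (a). In case (b) we have $\F_{l-1}\geq1$, so either
$(r,x)=v_l$ or $r>\F_l$. This settles (b).

In case (c), $v_{e-1}=(\F_{e-1},t)$ and $v_e=(\F_e,0)$. The strip consists of the points $bv_e$ and
$bv_e-v_{e-1}$ with $b\in\Z$. As $1\leq\F_{e-1}\leq\F_e$, the least positive value of $\wt$ is taken
at $v_e-v_{e-1}$.
\end{proof}

The three cases cover every $t$ with $1\leq t\leq M$ exactly once.

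In types $D$ and $E$ we shall write $h=2m$ and apply the algorithm to $(M,N)=(m,n)$. The monomial in
the definition of a hit is then $q^{r_km-kn}$. If $m<n$, then $s_1=m$ and $n=\F_1m+s_2$, so
Proposition \ref{prop-hit} reads
\begin{equation}\label{eq-rd}
r_k=k\F_1+\lceil ks_2/m\rceil,\qquad \rd(X)=\kappa\F_1+\lceil\kappa s_2/m\rceil-1 .
\end{equation}
In particular, $\kappa=1$ gives $\rd(X)=\F_1-1$ if $m\mid n$, and $\rd(X)=\F_1$ otherwise.

\section{Rigidity degrees in type $A$}\label{sec-A}

Let $\Delta=A_{m-1}$, with vertices $1,\dots,m-1$ in their natural order. Then $h=m$, $\nu t=m-t$
and $\phi=\nu^{s-1}$. The syzygy preserves rigidity degrees and exchanges rows $t$ and $m-t$, so it
is enough to treat $t\leq m/2$.

\begin{Theo}[{\cite[Theorem 4.1]{HY}}]\label{theo-A}
Let $\Lambda$ have type $(A_{m-1},u,s)$, let $n=u(m-1)$, and let $X$ lie in row $t\leq m/2$. Then
$$\rd(X)=\begin{cases}f_2(m,\,n,\,t),& s=1,\\ f_1(n+m/2,\,2n,\,t),& s=2.\end{cases}$$
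\end{Theo}

\begin{proof}
Lemma \ref{lem-cramer} gives, modulo $z^m$,
$$H_{tt}\equiv(t)_q\frac{1-q^{m-t}}{1-q^m}\equiv(t)_q,\qquad
H_{t,\nu t}\equiv z^{m-2t}(t)_q\frac{1-q^t}{1-q^m}\equiv z^{m-2t}(t)_q .$$
So $H_{tt}$ consists of the $z^{2x}$ with $0\leq x<t$, and $H_{t,\nu t}$ consists of the $z^{m+2x}$
with $-t\leq x<0$. By Lemma \ref{lem-ext}, $\Ext^r_\Lambda(X,X)\neq0$ if and only if there are
integers $r',k$, with $r'+(s-1)k$ even, such that $x=r'm/2-kn$ satisfies
$$0\leq x<t\ \text{ and }\ r=r',\qquad\text{or}\qquad -t\leq x<0\ \text{ and }\ r=r'+1 .$$
If $s=1$, the pairs $(r'/2,x)$ range over $L(m,n)$. If $s=2$, substituting $k=2j-r'$ shows that the
pairs $(r',x)$ range over $L(n+m/2,2n)$. In both cases the positive degrees of the self-extensions
of $X$ are the positive values of $\wt$ on the strip, with $c=2/s$. Now apply Proposition
\ref{prop-strip}.
\end{proof}

\section{Rigidity degrees in type $D$}\label{sec-D}

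Let $\Delta=D_{m+1}$ with $m\geq3$, so that $h=2m$. It consists of a chain $1,\dots,m-1$ and two
vertices $m_+,m_-$ attached to $m-1$. The involution $\nu$ exchanges $m_+$ and $m_-$ exactly when $m$
is even. If $s=2$ then $\phi$ exchanges $m_+$ and $m_-$. If $s=3$ then $m=3$, and $\phi$ permutes
$1,m_+,m_-$ cyclically.

\begin{Theo}[{\cite[Theorem 5.1]{HY}}]\label{theo-D}
Let $\Lambda$ have type $(D_{m+1},u,s)$, let $n=u(2m-1)$, and let $\F_l$ be the weighted Fibonacci
sequence of $(m,n)$. If $X$ lies in row $t$, then $\rd(X)$ is as follows, where
$\varepsilon=\F_1+n+s$.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\hline
\text{row}&\text{condition}&\rd(X)\\ \hline
s\neq3,\ t<m& &f_1(m,n,t)\\ \hline
s\neq3,\ t=m_\pm& m\geq n&0\\
& m<n,\ m\mid n,\ \varepsilon\text{ odd}&\F_1-1\\
& m<n,\ m\mid n,\ \varepsilon\text{ even}&2\F_1-1\\
& m<n,\ m\nmid n,\ \varepsilon\text{ even}&\F_1\\
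& m<n,\ m\nmid n,\ \varepsilon\text{ odd}&\F_1+\F_2\\ \hline
s=3,\ t\neq2& [u]_3=0,\ 1,\ 2&3\F_1-1,\ \ \F_1,\ \ 2\F_1\\
s=3,\ t=2& [u]_3=0,\ 1,\ 2&\F_1-1,\ \ \F_1,\ \ \F_1\\ \hline
\end{array}$$
\end{Theo}

\begin{proof}
We have $P_\Delta\equiv1+q\pmod{q^m}$. Removing a vertex $t<m$ leaves $A_{t-1}\sqcup D_{m-t+1}$.
Removing $m_+$ leaves $A_m$, and removing the path from $m_+$ to $m_-$ leaves $A_{m-2}$. So Lemma
\ref{lem-cramer} gives
$$H_{tt}=(t)_q(1+q^{m-t}),\qquad H_{m_+m_+}=\sum_{x\text{ even}}q^x,\qquad
H_{m_+m_-}=\sum_{x\text{ odd}}q^x,$$
where the sums run over $0\leq x<m$.

\medskip
{\bf Case 1: $s\neq3$ and $t<m$.} Both $\phi$ and $\nu$ fix $t$. By Lemma \ref{lem-ext},
$\Ext^r_\Lambda(X,X)\neq0$ if and only if some $(r,x)\in L(m,n)$ has $0\leq x<t$ or $m-t\leq x<m$.
The second alternative says that the lattice point $(r-1,x-m)$ has second coordinate in $[-t,0)$.
Hence Proposition \ref{prop-strip} applies with $c=1$.

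\medskip
{\bf Case 2: $s\neq3$ and $t=m_\pm$.} The automorphism $\phi^k\nu^r$ fixes $t$ exactly when
$k(s-1)+r(m+1)$ is even. So $k$ is a hit if and only if $r_km-kn\equiv k(s-1)+r_k(m+1)\pmod2$, that
is, if and only if
$$r_k+k(n+s-1)\ \text{ is even.}$$
By (F2), $m\geq n$ occurs only for the types $(D_{3a},1/3,1)$. There $n=2a-1$ is odd and $r_1=1$, so
$\kappa=1$ and $\rd(X)=0$.

Let $m<n$. By \eqref{eq-rd}, $k$ is a hit if and only if $k(\varepsilon-1)+\lceil ks_2/m\rceil$ is even.
\begin{itemize}
\item If $s_2=0$, then $\kappa=1$ for odd $\varepsilon$ and $\kappa=2$ for even $\varepsilon$, and
$\rd(X)=\kappa\F_1-1$.
\item If $s_2>0$ and $\varepsilon$ is even, then $\kappa=1$ and $\rd(X)=\F_1$.
\item If $s_2>0$ and $\varepsilon$ is odd, note that $\lceil ks_2/m\rceil$ is $1$ for $1\leq k\leq k_2$
and is $2$ for $k=k_2+1$. So $\kappa=k_2+1$ and $\rd(X)=(k_2+1)\F_1+1=\F_1+\F_2$.
\end{itemize}

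{\bf Case 3: $s=3$.} Here $m=3$, $n=5u$, $\nu$ is the identity, and $r_km-kn=[ku]_3$. For $t=2$ we
have $H_{22}=1+2q+q^2$, so $\kappa=1$. For $t\neq2$ we have $H_{tt}=1+q^2$ and
$H_{t,\phi t}=H_{t,\phi^2t}=q$, so $k$ is a hit if and only if $3\mid k$ or $[ku]_3=1$. For
$[u]_3=0,1,2$ this gives $\kappa=3,1,2$, while $s_2=0,2,1$. Now use \eqref{eq-rd}.
\end{proof}

\section{Rigidity degrees in type $E$}\label{sec-E}

Let $\Delta=E_a$ with $a=6,7,8$, so that $m=h/2=6,9,15$. It consists of a chain $1,\dots,a-1$ and a
vertex $a$ attached to $a-3$. For $\Lambda$ of type $(E_a,u,s)$ define a residue class
$$w=u+6(s-1)\in\Z/12\quad\text{for }E_6,\qquad\qquad w=u\in\Z/m\quad\text{for }E_7,\ E_8 .$$
Table \ref{tab-Y} attaches a set $Y_t$ of such classes to each row $t$.

\begin{Theo}\label{theo-E}
Let $\Lambda$ have type $(E_a,u,s)$, and let $X$ lie in row $t$. Then $\kappa$ is the least
$k\geq1$ with $kw\in Y_t$, and
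$$\rd(X)=2\kappa u-\lfloor\kappa u/m\rfloor-1 .$$
In terms of the weighted Fibonacci sequence of $(m,n)$, where $n=u(2m-1)$, the values are those of
{\rm\cite[Theorem 6.1]{HY}}:
\begin{itemize}
\item[$(1)$] If $t=3$ in $E_6$, $3\leq t\leq5$ in $E_7$, or $3\leq t\leq6$ in $E_8$, then
$\rd(X)=\F_1-1$ when $m\mid u$, and $\rd(X)=\F_1$ otherwise.
\item[$(2)$] For the other rows, $\rd(X)$ is given by Table \ref{tab-E}.
\end{itemize}
\end{Theo}

To compare with \cite{HY} in type $E_6$, note that $w=[u]_6$ if $\lfloor u/6\rfloor+s$ is odd, and
$w=6+[u]_6$ otherwise.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|l|l|l}
\hline
\Delta&(i,j)&\Delta\setminus\gamma&H_{ij}\bmod q^m&Y_i\\ \hline
E_6&(1,1)&D_5&(8)_q/(3)_q\equiv1+q^3&0,3,8,11\\
&(1,5)&A_1&q^2(4)_q/(3)_q\equiv q^2+q^5&\\
&(2,2)&A_1A_4&(4)_q(5)_q/(3)_q\equiv1+q+q^2+2q^3+q^4&\text{all but }5,6\\
&(2,4)&A_1A_1A_1&q(2)_q^2(4)_q/(3)_q\equiv q+2q^2+q^3+q^4+q^5&\\
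&(3,3)&A_1A_2A_2&(3)_q(4)_q&\text{all}\\
&(6,6)&A_5&(1+q^2)(1+q^3)&\text{all but }1,4,7,10\\ \hline
E_7&(1,1)&E_6&1+q^4+q^8&0,4,8\\
&(2,2)&A_1D_5&(1+q)(1+q^3)(1+q^4)&\text{all but }2,6\\
&(3,3)&A_2A_4&(1+q^2+q^4)(5)_q&\text{all}\\
&(4,4)&A_1A_2A_3&(4)_q(6)_q&\text{all}\\
&(5,5)&A_1A_5&(1+q^3)(6)_q&\text{all}\\
&(6,6)&D_6&(1+q^3)(1+q^5)&0,3,5,8\\
&(7,7)&A_6&1+q^2(5)_q+q^8&\text{all but }1,7\\ \hline
E_8&(1,1)&E_7&(1+q^5)(1+q^9)&0,5,9,14\\
&(2,2)&A_1E_6&(1+q)(1+q^5)(1+q^4+q^8)&\text{all but }2,3,7,11,12\\
&(3,3)&A_2D_5&(1+q^4)(1+q^5)(6)_q&\text{all}\\
&(4,4)&A_3A_4&(1+q^2)(1+q^3)(10)_q&\text{all}\\
&(5,5)&A_1A_2A_4&(6)_q(10)_q&\text{all}\\
&(6,6)&A_1A_6&(1+q^3)(1+q^5)(7)_q&\text{all}\\
&(7,7)&D_7&(1+q^3)(1+q^5)(1+q^6)&0,3,5,6,8,9,11,14\\
&(8,8)&A_7&(1+q^5)\big(1+q^2(6)_q+q^9\big)&\text{all but }1,13\\ \hline
\end{array}$
\caption{\label{tab-Y}The sets $Y_t$. In $E_6$, $Y_5=Y_1$ and $Y_4=Y_2$.}
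\end{table}

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|l|l|l}
\multicolumn{5}{c}{E_6}\\ \hline
w&k_2,k_3&t=1,5&t=2,4&t=6\\ \hline
0&&\F_1-1&\F_1-1&\F_1-1\\
1&1&3\F_1+2=\F_1+2\F_2&\F_1&2\F_1+1=\F_1+\F_2\\
2&1,2&4\F_1+2=\F_1+\F_3&\F_1&\F_1\\
3,8,11&&\F_1&\F_1&\F_1\\
4,10&&2\F_1&\F_1&2\F_1\\
5&&3\F_1&2\F_1&\F_1\\
6&&2\F_1-1&2\F_1-1&\F_1-1\\
7&1&5\F_1+4=\F_1+4\F_2&\F_1&2\F_1+1=\F_1+\F_2\\
9&2&3\F_1+1=\F_1+\F_2&\F_1&\F_1\\ \hline
\end{array}$

\bigskip
\footnotesize
$\begin{array}{c|c|l|l|l|l}
\multicolumn{6}{c}{E_7}\\ \hline
w&k_2,k_3&t=1&t=2&t=6&t=7\\ \hline
0&&\F_1-1&\F_1-1&\F_1-1&\F_1-1\\
1&1&4\F_1+3=\F_1+3\F_2&\F_1&3\F_1+2=\F_1+2\F_2&2\F_1+1=\F_1+\F_2\\
2&1&2\F_1+1=\F_1+\F_2&2\F_1+1=\F_1+\F_2&4\F_1+3=\F_1+3\F_2&\F_1\\
3&1,2&3\F_1+1=\F_3-1&\F_1&\F_1&\F_1\\
4&1&\F_1&\F_1&2\F_1+1=\F_1+\F_2&\F_1\\
5&2&7\F_1+3=\F_1+3\F_2&\F_1&\F_1&\F_1\\
6&3&3\F_1=\F_2-1&2\F_1&2\F_1&\F_1\\
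7&4&5\F_1+1=\F_1+\F_2&\F_1&2\F_1&2\F_1\\
8&&\F_1&\F_1&\F_1&\F_1\\ \hline
\multicolumn{6}{c}{}\\
\multicolumn{6}{c}{E_8}\\ \hline
w&k_2,k_3&t=1&t=2&t=7&t=8\\ \hline
0&&\F_1-1&\F_1-1&\F_1-1&\F_1-1\\
1&1&5\F_1+4=\F_1+4\F_2&\F_1&3\F_1+2=\F_1+2\F_2&2\F_1+1=\F_1+\F_2\\
2&1,6&7\F_1+6=\F_3&2\F_1+1=\F_1+\F_2&3\F_1+2=\F_1+2\F_2&\F_1\\
3&1&3\F_1+2=\F_1+2\F_2&2\F_1+1=\F_1+\F_2&\F_1&\F_1\\
4&1,2&5\F_1+3=\F_1+\F_2+\F_3&\F_1&2\F_1+1=\F_1+\F_2&\F_1\\
5,9,14&&\F_1&\F_1&\F_1&\F_1\\
6&1,1&4\F_1+2=2\F_3&\F_1&\F_1&\F_1\\
7&1&2\F_1+1=\F_1+\F_2&2\F_1+1=\F_1+\F_2&2\F_1+1=\F_1+\F_2&\F_1\\
8&2&3\F_1+1=\F_1+\F_2&\F_1&\F_1&\F_1\\
10&&2\F_1&\F_1&2\F_1&\F_1\\
11&3&4\F_1+1=\F_1+\F_2&4\F_1+1=\F_1+\F_2&\F_1&\F_1\\
12&&2\F_1&2\F_1&2\F_1&\F_1\\
13&&3\F_1&\F_1&2\F_1&2\F_1\\ \hline
\end{array}$
\caption{\label{tab-E}The values of $\rd(X)$ in type $E$. Each entry is first written as in
\eqref{eq-rd}, so its coefficient of $\F_1$ is $\kappa$. The form in \cite{HY} follows where it differs.}
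\end{table}

\begin{proof}[Proof of Theorem \ref{theo-E}]
The Coxeter polynomial is $P_\Delta=(1+q^m)/W$, where
$$W=(1+q^2)/(3)_q,\qquad W=1-q+q^2,\qquad W=(1-q+q^2)(1+q^5)$$
for $E_6,E_7,E_8$ respectively. So Lemma \ref{lem-cramer} reads
$H_{ij}\equiv z^d\,W P_{\Delta\setminus\gamma}\pmod{q^m}$. These products form the fourth column of
Table \ref{tab-Y}; for $E_6$ they are expanded using $(4)_q/(3)_q\equiv1+q^3-q^4\pmod{q^6}$.

Since $n=2mu-u$, we have
$$r_k=2ku-\lfloor ku/m\rfloor,\qquad r_km-kn=[ku]_m .$$
For $E_7$ and $E_8$, both $\phi$ and $\nu$ are trivial. So $k$ is a hit if and only if $[ku]_m$ is
an exponent of $q$ in $H_{tt}$, and $Y_t$ is the set of these exponents. For $E_6$ we have
$\phi=\nu^{s-1}$, so
$$\phi^k\nu^{r_k}=\nu^{\,k(s-1)+\lfloor ku/6\rfloor}=\nu^{\lfloor[kw]_{12}/6\rfloor}.$$
Thus $k$ is a hit if and only if $[kw]_{12}$ is an exponent of $q$ in $H_{tt}+q^6H_{t,\nu t}$, and
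again $Y_t$ is the set of these exponents. Proposition \ref{prop-hit} now gives the first assertion.

If $w\in Y_t$, then $\kappa=1$, and \eqref{eq-rd} gives $\F_1-1$ or $\F_1$. This proves (1), and also
accounts for every entry $\F_1-1$ or $\F_1$ of Table \ref{tab-E}. For each other entry, list
$w,2w,3w,\dots$ until $Y_t$ is reached, which takes at most seven terms, and insert $\kappa$ and
$s_2=[-w]_m$ into \eqref{eq-rd}. This gives the first expression in the entry. The second equals it
because $\F_2=k_2\F_1+1$ and $\F_3=k_3\F_2+\F_1$. The quotients $k_2,k_3$ come from the Euclidean
algorithm for $m$ and $s_2$, and are listed in the table where needed.
\end{proof}

\noindent{\bf Example.} Take type $(E_7,u,1)$ with $u=9b+5$, and $t=1$. Modulo $9$, the multiples of
$w=5$ are $5,1,6,2,7,3,8$, and the seventh is the first to lie in $Y_1=\{0,4,8\}$. So $\kappa=7$. As
$s_2=4$ and $k_2=2$, formula \eqref{eq-rd} gives $\rd(X)=7\F_1+3=\F_1+3\F_2$. The closed formula gives
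$\rd(X)=14u-\lfloor7u/9\rfloor-1=119b+66$. This is the value behind the rigidity dimension $119b+68$
found in \cite[Section 7]{HY}.

\end{document}
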